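\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{Maximal subsolutions and weakly chained\\ diagonally dominant tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Azimzadeh and Bayraktar showed that, for a weakly diagonally dominant
  Z-tensor with nonnegative diagonals, three properties coincide: being a
  strong M-tensor, having no zero eigenvalue, and being \emph{weakly chained
  diagonally dominant} (w.c.d.d.).
  We give a short proof which starts from the definitions and uses one
  identity and one maximization over a compact set.
  The same maximization solves \emph{high order Bellman equations} over any
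  compact policy set, removing a finiteness assumption whose necessity those
  authors left open.
  We also show that policy iteration converges monotonically for these
  equations.
\end{abstract}

\section{Introduction}

In this note, we ask when the system $Ax^{m-1}=0$ has a nonzero solution,
where $A$ is a diagonally dominant tensor of order $m\geq2$ and dimension $n$.
Azimzadeh and Bayraktar gave the following answer, whose matrix case is in
\cite{Az}. (All terms are defined in Sections~\ref{sec:prelim}
and~\ref{sec:wcdd}.)

\begin{theorem}[{\cite[Theorem 1]{AB}}]\label{thm:main}
  For a weakly diagonally dominant Z-tensor $A$ with nonnegative diagonals,
  each of the statements below implies the other two.
  \begin{enumerate}[label=(\roman*)]
    \item $A$ is a strong M-tensor.
    \item The spectrum of $A$ does not contain zero.
    \item $A$ is w.c.d.d.
  \end{enumerate}
\end{theorem}

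The substantial implication is from (ii) to (iii), for which one must produce
a null vector of a tensor that is not w.c.d.d.
If $m=2$, a rank count suffices.
For general $m$, the proof in \cite{AB} permutes the indices, splits $A$ into
three auxiliary tensors, and recognizes the sum of two of them as a strong
M-tensor by means of the implication from (iii) to (i).
It then applies the Ding--Wei theorem on M-tensor equations \cite{DW}, after
extending that theorem to nonnegative right hand sides by a limiting argument.
The other two implications rest on two theorems of Zhang, Qi, and Zhou
\cite{ZQZ}.
One could instead obtain the null vector from determinant formulas for block
triangular tensors \cite{SY}, at the price of the theory of resultants.
Sufficient conditions such as (iii) can also be approached through an
auxiliary matrix and the theory of H-matrices \cite{XL}.

Our proof uses none of these tools. The null vector is any solution of
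\begin{equation}\label{eq:max}
  \text{maximize }x_1+\cdots+x_n
  \quad\text{subject to}\quad x\in[0,1]^n\text{ and }Ax^{m-1}\leq0.
\end{equation}
A single identity (Lemma~\ref{lem:key}) shows that the maximum is positive
when (iii) fails and that every maximizer satisfies $Ax^{m-1}=0$.
The same identity gives the implication from (iii) to (i).

The underlying ideas have a long history.
Taking an extremal subsolution is Perron's method, which in finite dimensions
appears in the least element theory of Z-functions \cite{Tam}.
The closest earlier work is that of Li, Guan, and Wang \cite[Section 2]{LGW},
who solve $Ax^{m-1}=b$ by maximizing a positive linear functional over the
nonnegative subsolutions; Guo \cite{Guo} reaches the same solution by monotone
iteration.
Both assume that $A$ is a strong M-tensor in order to bound the subsolutions,
and this is exactly what fails in our situation.
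Our observation is that, under diagonal dominance, one may impose the bound
$x_i\leq1$ by hand without disturbing the argument.
For the implication from (iii) to (i), we follow the entries of largest
modulus of an eigenvector. This device goes back to \cite{Tau,SC} and is also
used in \cite{ZQZ,AB}.

Theorem~\ref{thm:main} was motivated by the high order Bellman equation
\begin{equation}\label{eq:bellman}
  \min_{P\in\mathcal P}\left\{A(P)u^{m-1}-b(P)\right\}=0.
\end{equation}
For w.c.d.d.\ M-tensors $A(P)$ and a finite set $\mathcal P$, it is shown in
\cite{AB} that \eqref{eq:bellman} has a unique positive solution, which policy
iteration finds.
Two questions are left open there: whether $\mathcal P$ must be finite, and
whether the iterates can be made to increase.
Our method also shortens this part of \cite{AB} and answers both questions
(Theorem~\ref{thm:bellman}).

Sections~\ref{sec:prelim} and~\ref{sec:wcdd} fix terminology,
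Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:bellman} treats \eqref{eq:bellman}.

\section{Preliminaries}\label{sec:prelim}

Our definitions are those of \cite{AB}; see also \cite{Qi,ZQZ}.
A \emph{tensor} is a real array $A=(a_{i_1\cdots i_m})$ with indices in
$\{1,\ldots,n\}$.
Its \emph{diagonals} are the entries $a_{i\cdots i}$, and $I$ is the tensor
whose diagonals are one and whose other entries are zero.
Inequalities, moduli, and minima of vectors are taken coordinatewise.
We write $\sum'$ for a sum over all $(i_2,\ldots,i_m)\neq(i,\ldots,i)$.

\begin{definition}
  For $x\in\mathbb C^n$, let $x^{[m-1]}=(x_1^{m-1},\ldots,x_n^{m-1})$ and
  \[
    (Ax^{m-1})_i=a_{i\cdots i}x_i^{m-1}
    +{\sum}'a_{ii_2\cdots i_m}x_{i_2}\cdots x_{i_m}.
  \]
  A number $\lambda\in\mathbb C$ is an \emph{eigenvalue} of $A$ if
  $Ax^{m-1}=\lambda x^{[m-1]}$ for some nonzero $x\in\mathbb C^n$.
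  The \emph{spectrum} is the set of eigenvalues, and $\rho(A)$ is the largest
  modulus of an eigenvalue.
\end{definition}

\begin{definition}
  $A$ is a \emph{Z-tensor} if it has no positive entry off the diagonal.
  It is an \emph{M-tensor} (resp.\ \emph{strong M-tensor}) if $A=sI-B$, where
  $B$ has nonnegative entries and $s\geq\rho(B)$ (resp.\ $s>\rho(B)$).
\end{definition}

\begin{definition}
  $A$ is \emph{weakly diagonally dominant} (w.d.d.) if
  $|a_{i\cdots i}|\geq\sum'|a_{ii_2\cdots i_m}|$ for every row $i$.
  The set of rows in which this inequality is strict is denoted by $J(A)$.
\end{definition}

Comparing term by term, we see that a Z-tensor satisfies
\begin{equation}\label{eq:Z}
  (Ay^{m-1})_i\leq(Ax^{m-1})_i
  \qquad\text{whenever }0\leq x\leq y\text{ and }x_i=y_i.
\end{equation}
In particular, $(Ay^{m-1})_i\leq0$ if $y\geq0$ and $y_i=0$.

\section{Weakly chained diagonally dominant tensors}\label{sec:wcdd}

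\begin{definition}[\cite{AB}]
  The graph of $A$ has an edge $i\to j$ if some nonzero entry
  $a_{ii_2\cdots i_m}$ has $j\in\{i_2,\ldots,i_m\}$.
  A w.d.d.\ tensor $A$ is \emph{w.c.d.d.} if $J(A)\neq\emptyset$ and each row
  outside $J(A)$ has a walk to $J(A)$ in this graph.
\end{definition}

Call a nonempty set of rows a \emph{trap} if it is disjoint from $J(A)$ and no
edge leaves it.
A w.d.d.\ tensor is w.c.d.d.\ exactly when it has no trap.
Indeed, a walk which starts in a trap never reaches $J(A)$.
Conversely, the rows outside $J(A)$ with no walk to $J(A)$, if there are any,
form a trap.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section, $A$ is a w.d.d.\ Z-tensor with nonnegative diagonals.

\begin{lemma}\label{lem:key}
  If $x\in[0,1]^n$ and $x_i=1$, then $(Ax^{m-1})_i\geq0$.
  Equality holds if and only if $i\notin J(A)$ and $x_j=1$ for every edge
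  $i\to j$.
\end{lemma}

\begin{proof}
  We have
  \[
    (Ax^{m-1})_i
    =\Bigl(a_{i\cdots i}-{\sum}'|a_{ii_2\cdots i_m}|\Bigr)
    +{\sum}'|a_{ii_2\cdots i_m}|\,(1-x_{i_2}\cdots x_{i_m}).
  \]
  Both terms are nonnegative. The first vanishes exactly when $i\notin J(A)$,
  and the second exactly when $x_j=1$ for every edge $i\to j$.
\end{proof}

\begin{proof}[Proof of (i) implies (ii)]
  Write $A=sI-B$ with $s>\rho(B)$.
  If zero were an eigenvalue of $A$, then $s$ would be an eigenvalue of $B$,
  which is impossible.
\end{proof}

\begin{proof}[Proof of (ii) implies (iii)]
  Suppose $A$ has a trap $S$.
  The indicator vector of $S$ is feasible for \eqref{eq:max}: use
  Lemma~\ref{lem:key} for the rows in $S$ and \eqref{eq:Z} for the others.
  As the feasible set is compact, \eqref{eq:max} has a maximizer $x$, and
  $x\neq0$.

  If $(Ax^{m-1})_i<0$ for some $i$, then $x_i<1$ by Lemma~\ref{lem:key}.
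  A small increase in $x_i$ keeps row $i$ negative by continuity, and raises
  no other row by \eqref{eq:Z}.
  This contradicts maximality.
  Hence $Ax^{m-1}=0$, and zero is an eigenvalue.
\end{proof}

\begin{proof}[Proof of (iii) implies (i)]
  Take $s$ larger than every diagonal of $A$, so that $B=sI-A$ has nonnegative
  entries.
  If (i) fails, then $Bv^{m-1}=\lambda v^{[m-1]}$ for some $\lambda$ and $v$
  with $|\lambda|\geq s$ and $\|v\|_\infty=1$.
  The vector $x=|v|$ satisfies
  \[
    sx^{[m-1]}\leq|\lambda|x^{[m-1]}=|Bv^{m-1}|\leq Bx^{m-1},
  \]
  that is, $Ax^{m-1}\leq0$.
  By Lemma~\ref{lem:key}, $\{i\colon x_i=1\}$ is a trap, so (iii) fails.
\end{proof}

\section{High order Bellman equations}\label{sec:bellman}

Nothing in this section is needed for Theorem~\ref{thm:main}.
As in \cite{AB}, the policy set is a nonempty product
$\mathcal P=\mathcal P_1\times\cdots\times\mathcal P_n$, and the $i$-th rows
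of $A(P)$ and $b(P)$ depend only on $P_i$.
We assume the following.
\begin{enumerate}[label=(H\arabic*)]
  \item Every entry of every $b(P)$ is positive.
  \item $\mathcal P$ is compact, and $A(P)$ and $b(P)$ depend continuously
    on $P$.
  \item Each $A(P)$ is a Z-tensor, and the only $x\geq0$ with
    $A(P)x^{m-1}\leq0$ is $x=0$.
\end{enumerate}

\begin{rem}\label{rem:H3}
  \normalfont
  The first two assumptions are those of \cite{AB}.
  The third holds for w.c.d.d.\ Z-tensors with nonnegative diagonals: a
  nonzero such $x$, scaled so that $\|x\|_\infty=1$, would give a trap by
  Lemma~\ref{lem:key}.
  This covers the w.c.d.d.\ M-tensors of \cite{AB}, because the diagonals of
  an M-tensor are nonnegative \cite{DQW}.

  In fact, (H3) holds for every strong M-tensor $A$.
  By \cite[Theorem 3]{DQW}, there is a positive vector $z$ such that
  $Az^{m-1}$ is positive.
  If $x\geq0$ is nonzero and $t=\max_jx_j/z_j$ is attained at $i$, then
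  \eqref{eq:Z} gives $(Ax^{m-1})_i\geq t^{m-1}(Az^{m-1})_i>0$.
\end{rem}

Let $H(x)=\min_{P\in\mathcal P}\{A(P)x^{m-1}-b(P)\}$, which is continuous by
(H2).
Since the rows can be minimized separately, for each $x$ some policy attains
the minimum in all rows at once. We call such a policy \emph{optimal at $x$}.

\subsection{Existence and uniqueness}

The first lemma is the usual scaling argument of Perron--Frobenius theory.
The second adapts \cite[Section 2]{LGW}, where there is only one policy.

\begin{lemma}[Comparison]\label{lem:comparison}
  Assume (H1)--(H3). If $x,y\geq0$ and $H(x)\leq0\leq H(y)$, then $y$ is
  positive and $x\leq y$.
\end{lemma}

\begin{proof}
  If $y_i=0$, then $H(y)_i<0$ by \eqref{eq:Z} and (H1). Thus $y$ is positive.
  Let $t=\max_jx_j/y_j$ be attained at $i$, and let $P$ be optimal at $x$.
  Applying \eqref{eq:Z} to $x\leq ty$ yields
  \[
    b_i(P)\geq(A(P)x^{m-1})_i\geq t^{m-1}(A(P)y^{m-1})_i\geq t^{m-1}b_i(P).
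  \]
  Since $b_i(P)>0$, we conclude that $t\leq1$.
\end{proof}

\begin{lemma}[Existence and uniqueness]\label{lem:existence}
  Under (H1)--(H3), equation \eqref{eq:bellman} has exactly one nonnegative
  solution, and this solution is positive.
\end{lemma}

\begin{proof}
  The set $K=\{x\geq0\colon H(x)\leq0\}$ is closed and contains $0$.
  By (H2) and (H3), the continuous function
  $(P,x)\mapsto\max_i(A(P)x^{m-1})_i$ has a positive minimum $\delta$ on the
  compact set $\mathcal P\times\{x\geq0\colon\|x\|_\infty=1\}$.
  If $x\in K$ and $P$ is optimal at $x$, then
  \[
    \delta\|x\|_\infty^{m-1}\leq\max_i(A(P)x^{m-1})_i
    \leq\max_{Q\in\mathcal P}\|b(Q)\|_\infty,
  \]
  so $K$ is compact.
  Let $u$ maximize $x_1+\cdots+x_n$ over $K$.
  If $H(u)_i<0$, a small increase in $u_i$ keeps row $i$ of $H$ negative and,
  by \eqref{eq:Z}, raises no other row. This contradicts maximality, so
  $H(u)=0$.
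  Positivity and uniqueness follow from Lemma~\ref{lem:comparison}.
\end{proof}

\subsection{Policy iteration}

Set $u_{(0)}=0$. For $k\geq1$, choose $P^k$ optimal at $u_{(k-1)}$, and let
$u_{(k)}$ be the positive solution of
\[
  A(P^k)u_{(k)}^{m-1}=b(P^k).
\]
This solution exists and is unique by Lemma~\ref{lem:existence}, applied to
the policy set $\{P^k\}$.
With the comparison lemma in hand, the classical argument for $m=2$
(cf.\ \cite{BMZ}) goes through.

\begin{theorem}\label{thm:bellman}
  Assume (H1) and (H2), and let each $A(P)$ be a w.c.d.d.\ M-tensor or, more
  generally, satisfy (H3).
  Then \eqref{eq:bellman} has a unique positive solution $u$, and the iterates
  $u_{(k)}$ increase to $u$.
  If $\mathcal P$ is finite, then $u_{(k)}=u$ for all $k\geq|\mathcal P|$.
\end{theorem}

\begin{proof}
  Remark~\ref{rem:H3} and Lemma~\ref{lem:existence} provide $u$.
  By construction, $H(u_{(k)})\leq0$ for every $k\geq0$, so $u_{(k)}\leq u$ by
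  Lemma~\ref{lem:comparison}. Moreover,
  \begin{equation}\label{eq:step}
    A(P^k)u_{(k-1)}^{m-1}-A(P^k)u_{(k)}^{m-1}
    =A(P^k)u_{(k-1)}^{m-1}-b(P^k)=H(u_{(k-1)})\leq0.
  \end{equation}
  Lemma~\ref{lem:comparison}, applied to the policy set $\{P^k\}$, therefore
  gives $u_{(k-1)}\leq u_{(k)}$.
  Thus the iterates increase to a limit $w$.
  The entries of $A(P)$ are bounded on $\mathcal P$, so the left side of
  \eqref{eq:step} tends to zero. Hence $H(w)=0$ and $w=u$.

  If $\mathcal P$ is finite, then $P^j=P^k$ for some
  $1\leq j<k\leq|\mathcal P|+1$.
  It follows that $u_{(j)}=u_{(k)}$, and so $u_{(j)}=u_{(j+1)}$ by
  monotonicity.
  By \eqref{eq:step}, $H(u_{(j)})=0$. Thus $u_{(j)}$ and all later iterates
  equal $u$.
\end{proof}

\begin{rem}
  \normalfont
  The algorithm in \cite{AB} tries the policies of a finite set $\mathcal P$
  in an arbitrary order, without repetition, and stops when an iterate solves
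  \eqref{eq:bellman}.
  It also returns $u$: any policy optimal at $u$ produces the iterate $u$, and
  there is no other positive solution.
\end{rem}

\section{Summary}

We derived the characterization of w.d.d.\ strong M-tensors
(Theorem~\ref{thm:main}) from one identity (Lemma~\ref{lem:key}) and the
maximization \eqref{eq:max}, with no appeal to earlier results on tensors.
The same maximization gave existence for high order Bellman equations over
compact policy sets, and a comparison lemma gave uniqueness and the monotone
convergence of policy iteration (Theorem~\ref{thm:bellman}).

\end{document}
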